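\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rNP}{r_{\rm NP}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Universality of the principled-parameterized approach\\ to gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Physics beyond General Relativity is expected to limit the curvature of spacetime. The principled-parameterized approach models this by multiplying the mass of a black hole with a function of the local curvature. Delaporte and Eichhorn observed that the same function regularizes the Schwarzschild, Kerr and Vaidya metrics, and suggested that it is universal. We prove a sharp version of this statement without assuming any symmetry. We construct a local, covariant upgrade of algebraically special spacetimes with expanding or twisting shear-free rays. Under a mild equation of state, any function that regularizes the Schwarzschild metric bounds all non-derivative curvature invariants of all such spacetimes by the new-physics scale, up to one term. That term is a NUT charge, which no Kerr-Schild deformation along the rays can change. It vanishes for the Kerr-Vaidya, Robinson-Trautman and generalized Vaidya metrics. Without an equation of state, no local mass function of finite order is universal. Finally, we find that the upgraded Vaidya spacetime with linearly growing mass is still singular at the onset of collapse. For a sufficiently smooth onset, it extends to a globally hyperbolic metric on $\mathbb{R}^4$ of optimal regularity $C^{1,1}$, which is future complete exactly if no horizon forms.
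\end{abstract}

\section{Introduction: regular gravitational collapse without symmetry}

General Relativity (GR) predicts that gravitational collapse ends in a singularity. New physics is widely expected to cap the curvature before this happens. If such a cap is a law of nature, it cannot depend on the symmetry of the collapsing matter.

Regular black holes are usually obtained in one of three ways: (i) by postulating a metric, either spherical \cite{Hayward,Frolov} or rotating \cite{GhoshMaharaj,TorresFayos,Torres}, (ii) by solving modified field equations in spherical symmetry \cite{Bueno,Boyanov}, (iii) by upgrading a solution of GR according to the principles of locality, simplicity, regularity and a Newtonian limit. The third way is the \emph{principled-parameterized} approach, which Eichhorn and Held developed for the Kerr metric \cite{EH1,EH2}. It multiplies the mass by a function $f$ of the classical curvature.

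Delaporte and Eichhorn \cite{DE} showed that the functions which work for stationary black holes also bound the curvature invariants of the Vaidya spacetime. They suggested that $f$ is universal, and left open the Kerr-Vaidya metric, the generalized Vaidya metric and geodesic completeness. Since then, regular Vaidya metrics have been realized as exact solutions of second-order theories \cite{Boyanov}, and the condition for a mass-independent curvature bound has been spelled out in spherical symmetry \cite{Borissova}. To our knowledge, the existing curvature bounds all rely on spherical or axial symmetry.

In the present paper, we remove the symmetry assumption. We define the upgrade covariantly, for spacetimes that need not have a Killing vector, a mass parameter or a flat background. Our main result, Theorem~\ref{thm:main}, is a two-sided bound on the curvature $\hat K$ of the upgraded spacetime,
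\be
\mathcal N\;\le\;\hat K\;\le\;\sqrt{48}\,\mathcal N+\frac{C}{\rNP^2}.
\ee
Here $\rNP$ is the new-physics scale and $C$ depends only on $f$ and the equation of state. The quantity $\mathcal N$ is the curvature due to NUT charge, and vanishes in the standard models of collapse.

Sec.~\ref{sec:classical} describes the classical spacetimes. In Sec.~\ref{sec:upgrade}, we construct the upgrade, prove its universality and find its limits. Sec.~\ref{sec:geodesics} treats geodesics and the onset of collapse. An outlook and conclusions follow in Secs.~\ref{sec:outlook} and \ref{sec:conclusions}. The curvature computations are given in the appendices.

\section{The classical spacetimes}
\label{sec:classical}

\subsection{Algebraically special metrics}
\label{sec:class}

We use signature $(-+++)$, set $G_0=c=1$ and write $[\nabla_\rho,\nabla_\sigma]X^\mu=R^\mu{}_{\nu\rho\sigma}X^\nu$. Let $k$ be a null vector field whose integral curves, the \emph{rays}, are affinely parameterized geodesics. A prime denotes the derivative along $k$. We complete $k$ to a null frame $(k,n,e_1,e_2)$ that is parallel along the rays, with $g(k,n)=-1$ and $g(e_i,e_j)=\delta_{ij}$. To allow for a cosmological constant, we work with
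\be
P_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma}-\tfrac{\Lambda}{3}\left(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}\right),\qquad \mathcal G_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}.
\ee
We call a smooth spacetime \emph{aligned} if it has the following three properties.
\begin{enumerate}
\item[(i)] The rays are shear-free, and they expand or twist:
\be
B_{ij}\equiv g(\nabla_{e_i}k,e_j)=\theta\,\delta_{ij}+\omega\,\epsilon_{ij},\qquad z\equiv\theta+\ii\omega\neq0 .
\ee
\item[(ii)] $k$ is a repeated principal null direction of the Weyl tensor.
\item[(iii)] With $q=e_1\otimes e_1+e_2\otimes e_2$ and some vector $J$ orthogonal to $k$,
\be
\mathcal G_{\mu\nu}=2\varepsilon\,k_{(\mu}n_{\nu)}+p\,q_{\mu\nu}+k_{(\mu}J_{\nu)} .
\ee
\end{enumerate}
Thus $\varepsilon$ and $p$ are $8\pi$ times the energy density and the transverse pressure. The flux $J$ is arbitrary and contains any infalling null dust. This is the standard class of diverging algebraically special spacetimes \cite{Stephani}. By the Goldberg-Sachs theorem, it contains every algebraically special vacuum solution with $z\ne0$.

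\subsection{Curvature invariants}

The \emph{weight} of a frame component is the number of its $k$-slots minus the number of its $n$-slots. By (ii) and (iii), $P$ has no components of positive weight. Those of weight zero are
\be
\begin{aligned}
&P(k,n,k,n)=-A,\qquad P(e_1,e_2,e_1,e_2)=S,\qquad P(k,n,e_1,e_2)=T,\\
&Q_{ij}\equiv P(k,e_i,n,e_j)=E\,\delta_{ij}+\tfrac12T\epsilon_{ij}.
\end{aligned}
\label{eq:components}
\ee
The antisymmetric part of $Q$ is fixed by the first Bianchi identity, and its symmetric trace-free part vanishes by (iii). Taking traces gives $\varepsilon=S-2E$ and $p=2E-A$. We collect these four real numbers in
\be
y=(\Xi,\varepsilon,p),\qquad \Xi=E-\tfrac{\ii}{2}T .
\ee
The weight-zero Weyl scalar is $\Psi=\Xi+(\varepsilon-p)/6$. Up to sign and complex conjugation, it is the Newman-Penrose scalar $\Psi_2$. In terms of $I_1=C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ and its dual counterpart $I_2$, we define the local curvature scale $K\ge0$ by
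\be
K^2=\sqrt{I_1^2+I_2^2}+\mathcal G_{\mu\nu}\mathcal G^{\mu\nu}=48|\Psi|^2+2\varepsilon^2+2p^2\equiv\|y\|^2 .
\label{eq:K}
\ee
This is a Euclidean norm of $y$.

A scalar polynomial in $P$ is a sum of products of frame components with total weight zero. Since no factor has positive weight, it is a polynomial in $y$. Hence every invariant of degree $d$ in $P$ is bounded by a numerical constant times $K^d$. Conversely, $K$ is built from invariants. \emph{All non-derivative curvature invariants are therefore bounded if and only if $K$ is bounded.} This includes the seventeen invariants used in \cite{EH2,DE}.

\subsection{Propagation along the rays}

The Sachs equation and the Bianchi identities, see Apps.~\ref{app:KS} and \ref{app:Bianchi}, read
\be
z'=-z^2,\qquad \Xi'=-3z\,\Xi+z\,p,\qquad \varepsilon'=-2\theta\,(\varepsilon+p).
\label{eq:propagation}
\ee
No derivatives transverse to the rays appear, which is why symmetry will not be needed. We write $1/z=r-\ii\nu$, so that $r'=1$, $\nu'=0$, $\theta=r/(r^2+\nu^2)$ and $\omega=\nu/(r^2+\nu^2)$. We define the mass aspect and the NUT aspect by
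\be
M=\re\frac{\Xi}{z^3},\qquad N=\im\frac{\Xi}{z^3}-\frac{\omega\,\varepsilon}{|z|^4}.
\ee
Eq.~\eqref{eq:propagation} gives $(\Xi/z^3)'=p/z^2$ and $(\omega\varepsilon/|z|^4)'=-2r\nu p$. Therefore
\be
M'=(r^2-\nu^2)\,p,\qquad N'=0 .
\label{eq:MN}
\ee
The associated curvature $\mathcal N=|N||z|^3$ does not depend on the normalization of $k$. By the Cauchy-Schwarz inequality,
\be
\mathcal N\le|\Xi|+|\varepsilon|\le|\Psi|+\tfrac76|\varepsilon|+\tfrac16|p|\le K .
\label{eq:NleK}
\ee

The system \eqref{eq:propagation} leaves $p$ free. We require that, for some constant $w$,
\be
|p'|\le w\,|z|\,K,\qquad |p''|\le w\,|z|^2K .
\label{eq:eos}
\ee
Vacuum and null dust satisfy this with $w=0$. By the last equation in \eqref{eq:propagation}, it also holds for every equation of state $p[\varepsilon]$ with $p[0]=0$ for which $dp/d\varepsilon$ and $\varepsilon\,d^2p/d\varepsilon^2$ are bounded. Examples are aligned Maxwell fields, for which $p=\varepsilon$, and Husain's fluids with $p\propto\varepsilon$ \cite{Husain}.

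\subsection{Kerr-Schild deformations and examples}
\label{sec:examples}

For any $C^2$ function $W$, the metric $g_{\mu\nu}+Wk_\mu k_\nu$ is again aligned, with the same $z$. Its weight-zero curvature is exactly $y+L[W]$, where
\be
L[W]=\Big(z\big(\ii\omega W-\tfrac12W'\big),\;\;\theta W'+(\theta^2-\omega^2)W,\;\;-\tfrac12W''-\theta W'-2\omega^2W\Big).
\label{eq:L}
\ee
Formulas of this type are known \cite{Ortaggio,Srinivasan}; App.~\ref{app:KS} contains a derivation. The first two entries satisfy $\im(L_1/z^3)=\omega L_2/|z|^4$. Hence \emph{no Kerr-Schild deformation along $k$ changes $N$}.

Two large families of aligned spacetimes have $N=0$.
\begin{enumerate}
\item[(a)] Kerr-Schild metrics $\bar g+Wk\otimes k$ over Minkowski or (anti-)de Sitter spacetime, where $y=L[W]$. For $W=2m\theta$, with $m$ any function that is constant along the rays, $y=(mz^3,0,0)$. This includes the Vaidya metric, Kinnersley's accelerated metric \cite{Kinnersley} and the Kerr-Vaidya metric \cite{SenovillaTorres}, for which $|\nu|=|a\cos\vartheta|$. Adding $-e^2|z|^2$ to $W$, with $e'=0$, gives their charged versions, with $p=\varepsilon=e^2|z|^4$. Generalized Vaidya metrics have $W=2m[v,r]/r$.
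\item[(b)] All twist-free aligned spacetimes, see App.~\ref{app:twistfree}. These include the Robinson-Trautman solutions with null dust, aligned Maxwell fields and $\Lambda$ \cite{Stephani,GP}. Generically, they contain gravitational waves and have no Killing vector.
\end{enumerate}

\section{A universal upgrade in the principled-parameterized approach}
\label{sec:upgrade}

\subsection{Implementing the locality principle}

In \cite{EH2,DE}, the upgrade acts on a mass parameter in a given coordinate system. A general aligned spacetime has no such parameter. We instead extract a potential from the curvature,
\be
V=2\theta\,\re\frac{\Xi}{z^3}+\varepsilon\,\re\frac1{z^2}=2\theta M+(r^2-\nu^2)\,\varepsilon .
\label{eq:V}
\ee
Under $k\to\alpha k$, we have $z\to\alpha z$ and $V\to V/\alpha^2$. Reversing the orientation of $(e_1,e_2)$ conjugates $z$ and $\Xi$ and leaves $V$ unchanged. Thus the tensor $Vk_\mu k_\nu$ depends only on the curvature and on the first derivative of the principal null direction, both at the point in question. For family (a), inserting $y=L[W]$ gives $V=W$.

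The property of $V$ on which our construction rests is the identity
\be
y=L[V]+\big(\ii Nz^3,0,0\big).
\label{eq:key}
\ee
It states that the single term $Vk_\mu k_\nu$ generates all curvature that invariants can detect, except for the NUT part. To prove it, we differentiate Eq.~\eqref{eq:V} using Eqs.~\eqref{eq:propagation} and \eqref{eq:MN}. The pressure cancels, and
\be
V'=2\theta'M+4\theta\nu^2\varepsilon,\qquad \theta'=\omega^2-\theta^2 .
\label{eq:Vprime}
\ee
With $\theta\nu=\omega r$, the first two entries of $L[V]$ become
\begin{align}
L_1[V]&=z\left(z^2M+\ii\omega\varepsilon\,(r+\ii\nu)^2\right)=z^3\left(M+\frac{\ii\omega\varepsilon}{|z|^4}\right)=\Xi-\ii Nz^3,\\
L_2[V]&=\theta V'-\theta'V=\frac{4r^2\nu^2+(r^2-\nu^2)^2}{(r^2+\nu^2)^2}\,\varepsilon=\varepsilon .
\end{align}
For every $W$, Eq.~\eqref{eq:L} and $z'=-z^2$ imply $L_1'=-3zL_1+zL_3$. Since $N'=0$, the function $\Xi-\ii Nz^3$ satisfies the same equation with $p$ in place of $L_3$. Hence $L_3[V]=p$, which proves Eq.~\eqref{eq:key}.

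\subsection{Implementing the Newtonian limit and simplicity}

We define the upgraded metric by
\be
\hat g_{\mu\nu}=g_{\mu\nu}-\big(1-f[x]\big)\,V\,k_\mu k_\nu,\qquad x=\rNP^2K .
\label{eq:upgrade}
\ee
It contains a single new scale. We assume that $0\le f\le1$, that $f[0]=1$, and that $\Phi[x]=xf[x]$ is $C^2$ on $[0,\infty)$. Then $1-f=\mathcal O(x)$, so that GR is recovered at low curvature.\footnote{The metric $\hat g$ is $C^2$ where $K\neq0$. At zeros of $K$, the correction is a $C^{1,1}$ function of $y$ that vanishes to second order, so $\hat K=K=0$ almost everywhere on that set. If $f$ is a smooth function of $x^2$, then $\hat g$ is smooth everywhere.} Writing $x$-derivatives as subscripts, we set
\be
\|f\|=\sup_{x>0}\left(xf+x^2|f_x|+x^3|f_{xx}|\right).
\ee
This is finite if and only if $\Phi$, $x\Phi_x$ and $x^2\Phi_{xx}$ are bounded. The standard choice
\be
f[x]=\frac1{1+x^\beta},\qquad\beta\ge1,
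\label{eq:standard}
\ee
has $\|f\|<\infty$. With it, Eq.~\eqref{eq:upgrade} reproduces the metrics of \cite{EH2} for Kerr and of \cite{DE} for Vaidya. For Kerr-Vaidya, it amounts to
\be
m[v]\;\to\;m[v]\,f\!\left[\frac{\sqrt{48}\,\rNP^2\,|m[v]|}{(r^2+a^2\cos^2\vartheta)^{3/2}}\right].
\ee

\subsection{Implementing regularity}

Let $\hat y$ and $\hat K$ denote the curvature of $\hat g$.

\begin{theorem}[Universality]
\label{thm:main}
Let $\|f\|<\infty$. For every aligned spacetime that satisfies Eq.~\eqref{eq:eos},
\be
\mathcal N\;\le\;\hat K\;\le\;\sqrt{48}\,\mathcal N+C_w\frac{\|f\|}{\rNP^2},
\label{eq:main}
\ee
where $C_w$ depends only on $w$. The lower bound holds for every Kerr-Schild deformation along $k$. Conversely, if the upgrade of one Schwarzschild spacetime of non-zero mass has bounded invariants, then $\|f\|<\infty$.
\end{theorem}

\begin{proof}
The lower bound is Eq.~\eqref{eq:NleK} for the deformed metric, which has the same $N$ and $z$.

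For the upper bound, let $f'$ and $f''$ be the derivatives of $f[x]$ along the rays. By Eqs.~\eqref{eq:L} and \eqref{eq:key},
\be
\hat y=y-L[V]+L[fV]=f\,y+(1-f)\big(\ii Nz^3,0,0\big)+\Delta,
\label{eq:yhat}
\ee
where
\be
\Delta=\Big(-\tfrac12zVf',\;\;\theta Vf',\;\;-\tfrac12Vf''-(V'+\theta V)f'\Big).
\ee
The first term in Eq.~\eqref{eq:yhat} has norm $xf/\rNP^2$. The second has norm at most $\sqrt{48}\,\mathcal N$. It remains to estimate $\Delta$. In the following, $C$ depends only on $w$.

Eqs.~\eqref{eq:propagation} and \eqref{eq:eos} give $\|y'\|\le C|z|K$. Differentiating Eq.~\eqref{eq:propagation} once more and using $|z'|=|z|^2$ gives $\|y''\|\le C|z|^2K$. Because $K$ is a Euclidean norm,
\be
|K'|\le\|y'\|\le C|z|K,\qquad |K''|\le\|y''\|+\frac{\|y'\|^2}{K}\le C|z|^2K .
\ee
The chain rule then yields
\be
|f'|\le C|z|\,x|f_x|,\qquad |f''|\le C|z|^2\left(x|f_x|+x^2|f_{xx}|\right).
\ee
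From Eqs.~\eqref{eq:V} and \eqref{eq:Vprime}, $|V|\le CK/|z|^2$ and $|V'|\le CK/|z|$. All powers of $|z|$ cancel in $\Delta$, and
\be
\|\Delta\|\le CK\left(x|f_x|+x^2|f_{xx}|\right)\le C\,\|f\|/\rNP^2 .
\ee
This proves Eq.~\eqref{eq:main}.

For the converse, we evaluate Eq.~\eqref{eq:yhat} for $\varepsilon=p=N=0$. Then $V=2\theta M$, $M'=0$ and $x'=-3\theta x$. With $z=|z|e^{\ii\phi}$ and $\sigma=\operatorname{sign}M/(\sqrt{48}\,\rNP^2)$, we find
\be
\begin{aligned}
\hat\Xi&=\sigma\left(e^{3\ii\phi}\,xf+3e^{\ii\phi}\cos^2\!\phi\;x^2f_x\right),\\
\hat\varepsilon&=-6\sigma\cos^3\!\phi\;x^2f_x,\\
\hat p&=-3\sigma\cos\phi\left((7\cos^2\!\phi-3)\,x^2f_x+3\cos^2\!\phi\;x^3f_{xx}\right).
\end{aligned}
\label{eq:explicit}
\ee
In the Schwarzschild spacetime, $\phi=0$ and $x$ takes every positive value. If $\hat y$ is bounded, then $\hat\varepsilon$ bounds $x^2f_x$, and $\hat\Xi$ and $\hat p$ bound the other two terms in $\|f\|$.
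\end{proof}

For both families in Sec.~\ref{sec:examples}, subject to Eq.~\eqref{eq:eos}, the theorem gives $\hat K\le C_w\|f\|/\rNP^2$. This bound is independent of mass, spin, charge, acceleration, accretion rate and the shape of the wave fronts. In particular, Eq.~\eqref{eq:explicit} determines all invariants of the upgraded Kerr-Vaidya metric and of the upgraded Robinson-Trautman metrics with null dust in closed form.

Two known results serve as checks. In spherical symmetry, $\|f\|<\infty$ is the condition stated in \cite{Borissova}. For $\beta=1$, $\phi=\pi/2$ and $x\to\infty$, Eq.~\eqref{eq:explicit} gives $\hat I_1=48\re\hat\Psi^2\to-\rNP^{-4}$, which is the limit found for Kerr in Eq.~(2.15) of \cite{EH2}.

\subsection{The limits of universality}

Theorem~\ref{thm:main} shows that the upgrade bounds the invariants whenever any Kerr-Schild deformation along $k$ does, namely if and only if $\mathcal N$ is bounded. This condition can fail in vacuum. The Kerr-NUT metric with NUT parameter $n_0$ has $|N|=|n_0|$ and $|\nu|=|n_0+a\cos\vartheta|$ \cite{GP}, so that
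\be
\mathcal N=\frac{|n_0|}{\left(r^2+(n_0+a\cos\vartheta)^2\right)^{3/2}} .
\ee
For $0<|n_0|\le|a|$, no such deformation removes its singularity, whether it is local or not.

A condition on the matter is also necessary. Ref.~\cite{DE} proposes to upgrade an arbitrary generalized Vaidya metric by means of an average of its invariants. These invariants are functions of $\psi_0,\psi_1,\psi_2$, where $\psi_j=(r\partial_r)^j(2m/r^3)$. The following statement covers this proposal, as well as rules that use further radial derivatives.

\begin{proposition}
\label{prop:nogo}
Consider an upgrade $2\hat m/r^3=\mathcal F[\psi_0,\dots,\psi_s]$. Suppose that near some point $\mathcal F$ is smooth and $\partial\mathcal F/\partial\psi_s\neq0$. Then there is a smooth mass function $m[r]$ on $r>0$ whose upgrade has unbounded invariants.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:L},
\be
\hat\varepsilon=\frac{2\partial_r\hat m}{r^2}=3\mathcal F+\sum_{j=0}^s\frac{\partial\mathcal F}{\partial\psi_j}\,\psi_{j+1}.
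\ee
The derivatives of $m$ at the isolated radii $r_i=2^{-i}$ can be prescribed freely, using bump functions with disjoint supports. We choose $(\psi_0,\dots,\psi_s)$ equal to the given point at every $r_i$, and $\psi_{s+1}[r_i]=i$. Then $|\hat\varepsilon[r_i]|\to\infty$.
\end{proof}

Every smooth non-constant $\mathcal F$ satisfies the hypothesis, once we drop trailing arguments on which it does not depend. A constant $\mathcal F$ has no Newtonian limit. Generalized Vaidya metrics can thus be regularized universally when they obey Eq.~\eqref{eq:eos}, but not in general.

\section{Geodesics in the upgraded collapse}
\label{sec:geodesics}

Bounded invariants are the notion of regularity used in \cite{DE}. They do not imply that geodesics can be continued. We now decide this question for the collapse of null dust, assuming $\|f\|<\infty$ and $\Lambda=0$. A dot denotes $d/dv$.

\subsection{Geodesics near $r=0$}

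We allow the center of collapse to accelerate. Let $Z[v]$ be a smooth timelike worldline in Minkowski spacetime $(\mathbb R^4,\eta)$, parameterized by proper time and inertial outside $[0,\bar v]$. At a point $\xi$, define $v$ by requiring $X=Z[v]-\xi$ to be future null, and set $r=-\eta(\dot Z,X)$. Then $X_\mu=-r\,\partial_\mu v$. Kinnersley's metric is $\eta+(2m[v]/r)\,dv^2$, and it reduces to the Vaidya metric if $Z$ is inertial throughout. For $m\ge0$, its upgrade is
\be
\hat g_{\mu\nu}=\eta_{\mu\nu}+\psi\,X_\mu X_\nu,\qquad \psi=\frac{\Phi[x]}{\sqrt{12}\,\rNP^2},\qquad x=\frac{\sqrt{48}\,\rNP^2\,m[v]}{r^3}.
\label{eq:Kinnersley}
\ee
Where $Z$ is inertial, this reads
\be
d\hat s^2=-F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad F=1-r^2\psi .
\label{eq:spherical}
\ee
Substituting $x$ for $r$ shows that $F$ has a zero if and only if
\be
m\ge m_*\equiv48^{1/4}\,\rNP\Big(2\max_x x^{1/3}f[x]\Big)^{-3/2}.
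\ee

\begin{theorem}
\label{thm:extension}
Let $m[v]$ be non-decreasing, zero for $v\le0$ and constant for $v\ge\bar v$, and let $\ddot m$ be Lipschitz continuous. Then $\hat g$ extends to a globally hyperbolic $C^{1,1}$ metric on $\mathbb R^4$. Every causal geodesic continues uniquely through $r=0$ and reaches all values of the Minkowski time $t$. The spacetime is future causally geodesically complete if and only if $m[\bar v]<m_*$.
\end{theorem}

\begin{proof}
\emph{Extension.} Let $b>0$ be a Lipschitz constant of $\ddot m$. For all $s$,
\be
0\le\dot m[v+s]\le\dot m[v]+s\,\ddot m[v]+\tfrac12bs^2,
\ee
which gives Glaeser's inequality $\ddot m^2\le2b\,\dot m$. Hence $\sqrt{\dot m}$ has Lipschitz constant $\sqrt{b/2}$. Integrating $\dot m$ backwards from $v$ gives $m\ge\dot m^{3/2}/(3\sqrt{b/2})$. Therefore
\be
\dot m\le Cm^{2/3},\qquad|\ddot m|\le Cm^{1/3}.
\label{eq:Glaeser}
\ee
We now work in Cartesian coordinates on a compact set. There, $r$ and $|X|$ are comparable to the distance from $Z$. From $\partial_\mu v=-X_\mu/r$, the first derivatives of $v$, $X$ and $r$ are $\mathcal O(1)$ and their second derivatives are $\mathcal O(1/r)$. Together with Eq.~\eqref{eq:Glaeser}, this yields
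\be
|\partial x|\le C\,\frac{x^{2/3}+x}{r},\qquad|\partial^2x|\le C\,\frac{x^{1/3}+x^{2/3}+x}{r^2}.
\ee
Since $|\Phi_x|\le C/(1+x)$ and $|\Phi_{xx}|\le C/(1+x)^2$, we obtain $|\partial^j\psi|\le Cr^{-j}$ and thus $|\partial^j(\hat g-\eta)|\le Cr^{2-j}$ for $j=0,1,2$. Setting $\hat g=\eta$ on $Z$ gives a $C^{1,1}$ metric. Its Christoffel symbols are locally Lipschitz, so geodesics exist and are unique.

\emph{Causality.} Because $\psi\ge0$, every $\hat g$-causal vector is $\eta$-causal. The slices of constant $t$ are therefore Cauchy surfaces. Along a causal geodesic with affine parameter $\lambda$, the components $d\xi^\mu/dt$ are bounded by one, and
\be
\frac{d}{dt}\log\frac{dt}{d\lambda}=-\hat\Gamma^t_{\mu\nu}\frac{d\xi^\mu}{dt}\frac{d\xi^\nu}{dt}.
\ee
Position and velocity thus remain bounded on bounded intervals of $t$, and the geodesic reaches all $t$.

\emph{Completeness.} The region $v\le\bar v$ is the Minkowski past of $Z[\bar v]$. Every causal geodesic thus ends up in the region $v>\bar v$, where Eq.~\eqref{eq:spherical} holds with $F=F[r]$. There, $\mathcal E=F\,dv/d\lambda-dr/d\lambda$ is conserved.

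If $m[\bar v]<m_*$, then $\inf F>0$. The causal condition gives $|dr/d\lambda|\le|\mathcal E|$, and hence $|dv/d\lambda|\le2|\mathcal E|/\inf F$. The rest-frame time $v-r$ grows at most linearly in $\lambda$, so $\lambda\to\infty$.

Otherwise, let $r_-$ be the smallest zero of $F$. An outgoing radial null geodesic in $r<r_-$ has $dr/d\lambda=\mathcal E$ and $dv/dr=2/F$. Since $F\le C(r_--r)$, it reaches $v=\infty$ as $r\to r_-$, at a finite value of $\lambda$.
\end{proof}

The null geodesics that appear to start at $r=0$ in \cite{DE} are therefore ingoing geodesics that have crossed the center. They do not obstruct the initial-value problem, and no extension to $r<0$ is needed. On the other hand, the geodesics that accumulate at the inner horizon are incomplete, although they exist for all $v$. They end on the Cauchy horizon that is familiar from regular black holes \cite{Boyanov}.

\subsection{The onset of collapse}

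The model studied in \cite{DE} has $m=\mu v$ for small $v>0$, and is not covered by Theorem~\ref{thm:extension}. Frolov and Zelnikov noted that the curvature of the time-dependent Hayward metric is discontinuous when the mass is switched on \cite{FrolovZelnikov}. We show that a fast onset produces a true singularity, for every $f$. Let $\gamma$ be the geodesic $r=0$, $v<0$ of the initial flat region.

\begin{theorem}
\label{thm:vertex}
In Eq.~\eqref{eq:spherical}, let $m$ be continuous, zero for $v\le0$, and positive and $C^2$ for small $v>0$. There is no $C^2$ extension of the spacetime in which $\gamma$ continues beyond $v=0$. If $\dot m/m^{2/3}$ is unbounded as $v\to0^+$, there is no such $C^{1,1}$ extension either.
\end{theorem}

\begin{proof}
We set $\rNP=1$ and fix $x_0>0$ so small that $\Phi[x_0]$ and $\Phi_x[x_0]$ are positive. Take a sequence $v_j\to0^+$. For the second statement, choose it such that $|\dot m|/m^{2/3}\to\infty$. Let $r_j=(\sqrt{48}\,m[v_j]/x_0)^{1/3}$, so that $r_j\to0$ and $x=x_0$ at $(v_j,r_j)$.

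A radial timelike geodesic with proper time $\lambda$ and $dv/d\lambda=e^{-\zeta}$ satisfies
\be
\frac{d\zeta}{dv}=\frac12\,\partial_rF,\qquad\frac{dr}{dv}=\frac12\left(F-e^{2\zeta}\right).
\ee
These equations do not contain $\dot m$. Moreover, $1-Cr^2\le F\le1$ and $|\partial_rF|\le Cr$. Let $\gamma_j$ be the solution with $r=r_j$ and $\zeta=\sqrt{v_j}$ at $v=v_j$, and follow it back to $v=0$. As long as $0<r\le1$, we have $|\zeta-\sqrt{v_j}|\le Cv_j$. For large $j$, this gives $\zeta>0$ and $-C\le dr/dv<0$. Hence $r_j\le r\le r_j+Cv_j$ on the whole interval.

For $v<0$, $\gamma_j$ is a straight line, whose position and velocity at $v=-1$ converge to those of $\gamma$. The proper time $\lambda_j$ from $v=-1$ to $v=v_j$ converges to one.

Suppose that $\gamma$ continues in a $C^{1,1}$ extension. Geodesics then depend continuously on their initial data. The points $\gamma_j[\lambda_j]$ and the tangents $u_j$ there converge to the point and the tangent of $\gamma$ at $v=0$.

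By Eq.~\eqref{eq:explicit}, $\hat K$ has the same non-zero value at all $\gamma_j[\lambda_j]$, while it vanishes along $\gamma$ for $v<0$. The extension is therefore not $C^2$. Finally, $\partial_v(mf)=\dot m\,\Phi_x$, so that the Ricci tensor of the metric \eqref{eq:spherical} gives
\be
\hat R_{\mu\nu}u_j^\mu u_j^\nu=\frac{2\dot m[v_j]\,\Phi_x[x_0]}{r_j^2}\,e^{-2\sqrt{v_j}}+\hat p .
\ee
Here $\hat p$ is bounded and $r_j^2\propto m[v_j]^{2/3}$. Under the second hypothesis, the right-hand side diverges. This contradicts the local boundedness of the curvature of a $C^{1,1}$ metric.
\end{proof}

For an onset $m\propto v^\alpha$, Theorems~\ref{thm:extension} and \ref{thm:vertex} show that $\gamma$ continues in a $C^{1,1}$ extension if and only if $\alpha\ge3$. For $m=\mu v$, freely falling observers near $(v,r)=(0,0)$ experience unbounded tidal forces, although all non-derivative invariants are bounded. Since $F\to1$ there, the equation $dr/dv=F/2$ has a solution that leaves this point. The singularity is thus locally naked for every $\mu>0$, whereas classically this requires $\mu\le1/16$.

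\subsection{Energy conditions}

Let $u$ be a null vector of the metric \eqref{eq:spherical}, with angular part $u_\perp$. Eq.~\eqref{eq:explicit} gives $\hat\varepsilon+\hat p=-9\sigma x^2\Phi_{xx}$, and hence
\be
\hat G_{\mu\nu}u^\mu u^\nu=\frac{2\dot m\,\Phi_x}{r^2}\,(u^v)^2-\frac{9\,x^2\Phi_{xx}}{\sqrt{48}\,\rNP^2}\,|u_\perp|^2 .
\ee
During accretion, the null energy condition holds exactly where $\Phi_x\ge0$ and $\Phi_{xx}\le0$. In the family \eqref{eq:standard}, it holds everywhere for $\beta=1$ and fails at large $x$ for $\beta>1$. We thus do not recover the violation reported for $\beta=1$ in \cite{DE}. Our result is consistent with \cite{Boyanov}, where it is pointed out that regularity need not violate the null convergence condition.

\section{Outlook: beyond algebraically special collapse}
\label{sec:outlook}

Theorem~\ref{thm:main} uses algebraic speciality in an essential way. If the curvature has components of both positive and negative weight, their products enter the invariants, and propagation along a single congruence no longer controls them. We have no result for such spacetimes, nor for $z=0$.

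Within the aligned class, the theorem controls neither derivative invariants nor components of negative weight. Theorem~\ref{thm:vertex} shows that the latter can matter. We have settled the continuation of geodesics only for the Vaidya and Kinnersley metrics, and it remains open for rotating collapse and for distorted wave fronts. It is also open whether a local upgrade of a different form can remove the NUT term, and whether Eq.~\eqref{eq:upgrade} follows from field equations, as its Vaidya case with $\beta=1$ does \cite{Boyanov}.

\section{Conclusions}
\label{sec:conclusions}

We have extended the principled-parameterized approach from individual symmetric metrics to a class of spacetimes without symmetry. Our results are as follows.
\begin{enumerate}
\item[a)] The modification function is universal. It regularizes the Schwarzschild metric if and only if it bounds the non-derivative invariants of all aligned spacetimes that have $N=0$ and obey Eq.~\eqref{eq:eos}. For a given equation of state, the bound is set by $f$ and $\rNP$ alone. This includes the Kerr-Vaidya and Robinson-Trautman spacetimes.
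\item[b)] Under Eq.~\eqref{eq:eos}, the NUT aspect is the only obstruction. Up to a constant factor and a term of order $\rNP^{-2}$, the upgrade attains the smallest curvature that any Kerr-Schild deformation along the rays can attain.
\item[c)] Without a condition on the matter, no smooth local mass function of finite order with a Newtonian limit regularizes all generalized Vaidya spacetimes.
\item[d)] The upgraded Vaidya spacetime with linear mass retains a locally naked singularity. For a sufficiently smooth onset, the upgraded collapse is globally hyperbolic and $C^{1,1}$, even if it accelerates. It is future complete exactly if the final mass is below $m_*$.
\end{enumerate}

\appendix

\section{Curvature of a Kerr-Schild deformation}
\label{app:KS}

The \emph{order} of a tensor is the largest weight of its non-zero frame components. The order of a product or contraction is at most the sum of the orders of its factors. The covector $k_\mu$ has order $-1$, and the Riemann tensor has order at most zero. Because $k^\mu\nabla_\mu k_\nu=0=k^\nu\nabla_\mu k_\nu$, the tensor $\nabla k$ has order zero, with weight-zero components $B_{ij}$.

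Let $\mathcal S_{\mu\nu\rho}=\nabla_\mu\nabla_\nu k_\rho$. Differentiating the two identities above gives
\be
k^\nu\mathcal S_{\mu\nu\rho}=-\nabla_\mu k^\nu\,\nabla_\nu k_\rho,\qquad k^\rho\mathcal S_{\mu\nu\rho}=-\nabla_\mu k^\rho\,\nabla_\nu k_\rho .
\ee
All components of $\mathcal S$ with two $k$-slots therefore vanish. Thus $\mathcal S$ has order one, with
\be
\mathcal S(k,e_i,e_j)=\mathcal S(e_i,k,e_j)=-(B^2)_{ij},\qquad\mathcal S(e_i,e_j,k)=-(BB^{\mathsf T})_{ij}.
\ee
The first equality holds because the difference is a curvature component of weight two. In a parallel frame, $\mathcal S(k,e_i,e_j)=B_{ij}'$, which gives $z'=-z^2$.

Let $h_{\mu\nu}=Wk_\mu k_\nu$. Then $\nabla h$ has order at most $-1$, and $H_{\mu\nu\rho\sigma}=\nabla_\mu\nabla_\nu h_{\rho\sigma}$ has order at most zero. Up to the symmetry in the last two slots, the Leibniz rule gives as the only non-zero components of weight zero
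\be
\begin{aligned}
H(k,k,n,n)&=W'',\\
H(k,e_i,n,e_j)=H(e_i,k,n,e_j)&=-W'B_{ij}+W(B^2)_{ij},\\
H(e_i,e_j,k,n)&=W(BB^{\mathsf T})_{ij},\\
H(e_i,e_j,e_s,e_t)&=W\left(B_{is}B_{jt}+B_{it}B_{js}\right).
\end{aligned}
\ee
The inverse of $g+h$ is $g^{\mu\nu}-Wk^\mu k^\nu$, so the difference of the two connections has order at most $-1$. Hence $k$ remains affinely geodesic and $B_{ij}$ is unchanged.

In the difference of the Riemann tensors, the terms quadratic in $h$ and the products of $h$ with the curvature have order at most $-2$. Up to such terms,
\be
\delta R_{\mu\nu\rho\sigma}=\tfrac12\left(H_{\rho\nu\mu\sigma}+H_{\sigma\mu\nu\rho}-H_{\rho\mu\nu\sigma}-H_{\sigma\nu\mu\rho}\right).
\ee
No components of positive weight are generated. A null frame of $g+h$ is $(k,n+\frac12Wk,e_1,e_2)$, and this shift of $n$ does not affect components of weight zero. Using $B^2=\theta^2-\omega^2+2\theta\omega\,\epsilon$ and $BB^{\mathsf T}=\theta^2+\omega^2$, we obtain
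\be
\begin{aligned}
\delta A&=\tfrac12W'',\qquad\delta S=(\theta^2-3\omega^2)W,\\
\delta Q_{ij}&=-\tfrac12\left(\theta W'+2\omega^2W\right)\delta_{ij}+\tfrac12\,\omega\left(W'-2\theta W\right)\epsilon_{ij}.
\end{aligned}
\ee
This preserves the form \eqref{eq:components}, so $g+h$ is aligned. Passing to $(\Xi,\varepsilon,p)$ gives Eq.~\eqref{eq:L}.

\section{Bianchi identities along the rays}
\label{app:Bianchi}

We compute the components of $\nabla P$ of weight one. A derivative along $k$ acts as a prime. A derivative along $n$ does not contribute, because the connection lowers the weight of a frame vector by at most one. For a derivative along $e_i$, only the weight-lowering terms
\be
\nabla_{e_i}k=B_{is}e_s+\dots,\qquad\nabla_{e_i}e_j=B_{ij}\,n+\dots
\ee
contribute. With Eq.~\eqref{eq:components}, they give
\begin{align}
(\nabla_{e_i}P)(k,e_j,e_1,e_2)&=-B_{is}\epsilon_{sj}S-B_{ij}T-B_{i1}Q_{j2}+B_{i2}Q_{j1},\\
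(\nabla_{e_i}P)(k,e_j,k,n)&=-B_{is}\epsilon_{sj}T+B_{ij}A+B_{is}Q_{js}.
\end{align}
We insert these into $\nabla_{[\lambda}P_{\mu\nu]\rho\sigma}=0$, evaluated on $(k,e_1,e_2;e_1,e_2)$, $(k,e_1,e_2;k,n)$ and $(k,n,e_1;k,e_1)$. The results are, in this order,
\be
\begin{aligned}
S'&=-2\theta(S+E)-3\omega T,\\
T'&=-3\theta T+2\omega(A+E),\\
E'&=-\theta(A+E)-\tfrac32\omega T .
\end{aligned}
\ee
Since $A+E=3E-p$ and $S-A=\varepsilon+p$, the combinations $E'-\frac\ii2T'$ and $S'-2E'$ give Eq.~\eqref{eq:propagation}.

\section{Twist-free spacetimes have no NUT aspect}
\label{app:twistfree}

Let $\omega\equiv0$, so that $k$ is normal to null hypersurfaces, and set $U=k/\theta$. On each hypersurface, there is a one-form $\kappa$ such that $\nabla_YU=Y+\kappa(Y)U$ for all tangent vectors $Y$. It follows that
\be
R(Y_1,Y_2)U=d\kappa(Y_1,Y_2)\,U+\kappa(Y_2)\,Y_1-\kappa(Y_1)\,Y_2 .
\ee
The $e_j$-components of the left-hand side have positive weight and vanish. Choosing $(Y_1,Y_2)=(e_1,e_2)$ and $(U,e_1)$ gives $\kappa=0$. Hence $R(e_1,e_2)k=0$, that is, $T=0$. Both $\Xi$ and $z$ are then real, and $N=0$.

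\end{document}
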